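\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\def\a{\alpha}\def\b{\beta}\def\s{\sigma}\def\e{\varepsilon}\def\z{\zeta}
\def\th{\theta}\def\ld{\lambda}\def\O{\Omega}\def\G{\Gamma}
\def\lg{\langle}\def\rg{\rangle}
\def\bG{\mathbf G}\def\bM{\mathbf M}\def\bA{\mathbf A}\def\bH{\mathbf H}\def\bS{\mathbf S}
\def\cF{\mathcal F}\def\cP{\mathcal P}\def\cZ{\mathcal Z}
\def\PSL{{\rm PSL}}\def\PSU{{\rm PSU}}\def\PSp{{\rm PSp}}\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\SO{{\rm SO}}
\def\Aut{{\rm Aut}}\def\rk{{\rm rank}}\def\fpr{{\rm fpr}}
\def\qed{\hfill$\Box$\medskip}\def\demo{\noindent{\bf Proof}\hskip10pt}

\begin{document}
\begin{center}{\bf\large The Burness--Giudici Conjecture for Groups of Lie Type over Large Fields}\end{center}
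\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a primitive permutation group with a base of size two, and let $\G$ be the union of its regular suborbits at a point. Burness and Giudici conjectured that $\G\cap\G^g\ne\emptyset$ for all $g\in G$. This fails in general, but it is open for almost simple groups. We prove it for all primitive groups with socle $\PSL(n,q)$, $\PSU(n,q)$, $\PSp(2n,q)$ or $\O(2n+1,q)$, once $q$ is large in terms of $n$. More generally, we prove it for every socle of Lie type when $q$ is large in terms of the rank, apart from six explicit families of actions. In particular it holds for all but finitely many simple groups of Lie type of given rank and odd characteristic.
\end{abstract}

\section{Introduction}
Let $G$ be a transitive permutation group on a finite set $\O$. A set of points is a {\em base} for $G$ if only the identity fixes all of them, and $b(G)$ is the least size of a base. When $b(G)=2$, the {\em Saxl graph} $\Sigma(G)$ of Burness and Giudici \cite{BG} has vertex set $\O$, and its edges are the bases of size two. The neighborhood of a point $\a$ is the union $\G$ of the regular suborbits relative to $\a$, and that of $\a^g$ is $\G^g$.

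It was conjectured in \cite{BG} that any two vertices of $\Sigma(G)$ have a common neighbor when $G$ is primitive. Rizzoli and Thomas \cite{RT} have found counterexamples of affine, product and twisted wreath type. They conjecture that there are none of almost simple or diagonal type. We are concerned with the almost simple case.

\begin{conj}{\rm\cite{BG,RT}}\label{conj}
If $G$ is an almost simple primitive group with $b(G)=2$, then $\G\cap\G^g\ne\emptyset$ for every $g\in G$.
\end{conj}

For socle $\PSL(2,q)$, Chen and Du \cite{CD} showed that $\Sigma(G)$ has diameter $2$. Burness and Huang \cite[Theorem 4.22]{BH} obtained the full statement for that socle, and they also proved it for all groups with soluble point stabilizers. The other socles of rank one are treated by Chen, Du and Li \cite{CDL} and by Chen and Du \cite{CD2}. We know of no other family of socles of Lie type for which all the primitive actions have been handled.

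Here we consider all types and ranks, over large fields. Let $T=O^{p'}(\bG^F)$ be the socle of $G$, where $\bG$ is a simple adjoint algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. Let $G_0=G\cap\bG^F$ be the group of inner-diagonal automorphisms in $G$. A point stabilizer $M$ has {\em type} $\bH$ if $M\cap T=N_{\bG}(\bH)\cap T$ for the connected $F$-stable subgroup $\bH$.

\begin{theorem}\label{main}
For each $r$ there is a number $q_0(r)$ with the following property. Let $G$ be a primitive group with $b(G)=2$ whose socle $T$ is of Lie type, with $\bG$ of rank at most $r$ and $q\ge q_0(r)$. Then $\G\cap\G^g\ne\emptyset$ for every $g\in G$, except possibly in the cases of Table~\ref{tab}.
\end{theorem}

\begin{table}[h]\centering
\begin{tabular}{|c|c|c|}\hline
$\bG$ & type of $M$ & condition\\ \hline\hline
$D_n$, $n\ge4$ & $\SO_n\times\SO_n$ & $p=2$, or $|G_0:T|$ even\\
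$E_7$ & $A_7$ & $p=2$, or $|G_0:T|$ even\\
$G_2$ & $A_1\tilde A_1$ & $p=2$\\
$F_4$ & $B_2B_2$ & $p=2$\\
$E_6$ & $A_1A_5$ & $p=2$\\
$E_8$ & $D_8$ & $p=2$\\ \hline
\end{tabular}
\caption{The actions not covered by Theorem~\ref{main}}\label{tab}
\end{table}

\begin{cor}
If $q$ is large in terms of the rank, then Conjecture~\ref{conj} holds for every primitive action of $G$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $T$ is $\PSL(n,q)$, $\PSU(n,q)$, $\PSp(2n,q)$ or $\O(2n+1,q)$;
\item[\rm(ii)] $p$ is odd and $T$ is an exceptional group other than $E_7(q)$;
\item[\rm(iii)] $p$ and $|G_0:T|$ are odd, for instance $p$ is odd and $G$ is simple.
\end{enumerate}
\end{cor}

Part (ii) includes, for large $q$, the action of the almost simple Ree groups that is left open in \cite{CD2}. Our result falls short of Conjecture~\ref{conj} for groups of Lie type in two ways. The number $q_0(r)$ depends on $r$ and is not computed, and we make no claim about the actions in Table~\ref{tab}.

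For most actions almost every pair of points is a base. We deduce this from the work of Burness, Guralnick and Saxl \cite{BGS} on algebraic groups, which already gives it when $G=\bG^F$ and $M$ comes from a maximal subgroup of $\bG$ with trivial generic two-point stabilizer. The main difficulty arises when $M$ centralizes an involution that inverts a maximal torus. If $|G_0:T|$ is odd, we show that $\Sigma(G)$ has positive density and then apply a mixing estimate based on Gowers' quasirandomness argument \cite{Gow}. If $|G_0:T|$ is even, there may be just one regular suborbit, and we construct a common neighbor from a pair of opposite flags. This construction is modeled on the triangular factorizations of Sourour \cite{So} and Lev \cite{Lev}. The theorem is proved in Section~3.

\section{Preliminary Results}
Let $K=\overline{\mathbb F}_p$, and let $\bG$ have rank $\ell$ with $2\le\ell\le r$. We write $q$ for the absolute value of the eigenvalues of $F$ on the characters of a maximal torus. Thus a Suzuki or Ree group is defined over a field of order $q^2$. Let $\bA$ be the group of algebraic automorphisms of $\bG$, so that $\bA^\circ=\bG$.

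All implied constants depend only on $r$, and $q$ is large in terms of $r$. A variety is {\em bounded} if it is defined by $O(1)$ polynomials of degree $O(1)$. Components, closures of images, fibers and similar constructions preserve boundedness. {\em Generic} means outside a proper closed subset, which will always be bounded. We use the following facts without further comment.

\begin{prop}\label{std}
\begin{enumerate}
\item[\rm(i)] If $\bH\le\bG$ is connected and $F$-stable, then $(q-1)^{\dim\bH}\le|\bH^F|\le(q+1)^{\dim\bH}$. Also $|\bG^F:T|\ll1$ and $|\Aut(T):T|\ll\log q$.
\item[\rm(ii)] {\rm\cite[\S\S3--4]{LP}} A bounded subvariety $Y$ of $\bA^k$, with $k\ll1$, has $O(q^{\dim Y})$ points fixed by $F$.
\item[\rm(iii)] {\rm\cite{LW}} A bounded, geometrically irreducible variety $Y$ over $\mathbb F_q$ has $(1+o(1))q^{\dim Y}$ rational points.
\item[\rm(iv)] {\rm\cite{LaS}} Nontrivial irreducible characters of $T$ have degree $\gg q$. Hence proper subgroups of $T$ have index $\gg q$.
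\item[\rm(v)] {\rm\cite[\S2.5]{GLS}} A subgroup of $\Aut(T)$ of prime order $s$ either lies in $\bA^F$, or is generated by the restriction of a Steinberg endomorphism $\s$ with $\s^s=F$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lang}
Let $\s$ be a Steinberg endomorphism with $\s^s=F$ that normalizes a connected subgroup $\bH$. The number of $\s'\in\bH\s$ with $\s'^s=F$ is $\asymp q^{(1-1/s)\dim\bH}$.
\end{lem}
\demo By the Lang--Steinberg theorem, $\s'=h^{-1}\s h$ with $h\in\bH$. Then $\s'^s=F$ if and only if $h\in\bH^F$, so the number is $|\bH^F:\bH^\s|$.\qed

The next proposition summarizes the known maximal subgroup structure. The division into cases is \cite[Theorem 3.4]{Ha}, which collects theorems of Aschbacher and of Liebeck and Seitz. The remaining local and almost simple subgroups there have bounded order, by \cite{LS2} and \cite[Chapter 5]{KL}. The list in (c) is read off from \cite{BHR,Kl,LSS,LS1,LS3}.

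\begin{prop}\label{max}
Let $T\le G\le\Aut(T)$, let $M$ be a maximal subgroup of $G$ not containing $T$, and put $M_0=M\cap T$. One of the following holds.
\begin{enumerate}
\item[\rm(a)] $|M_0|\ll1$.
\item[\rm(b)] $M=C_G(\s)$ for a Steinberg endomorphism $\s$ with $\s^s=F$, $s$ prime.
\item[\rm(c)] $M=N_G(\bM)$ and $M_0=\bM\cap T$, where $\bM$ has positive dimension and is maximal among the proper closed subgroups of $\bG$ normalized by $F$ and $M$. Moreover $\bM$ is parabolic or reductive, and one of the following holds:
\begin{enumerate}
\item[\rm(c1)] $\bM$ is maximal in $\bG$, or is the normalizer of a maximal torus;
\item[\rm(c2)] $\dim\bM\ge\frac12\dim\bG$;
\item[\rm(c3)] $(\bG,\bM^\circ)=(D_4,A_2T_2)$, or $p=2$ and $(\bG,\bM^\circ)=(F_4,B_2B_2)$;
\item[\rm(c4)] $\bG$ is classical with natural module of dimension greater than $8$, the group $\bM^\circ$ is irreducible on it, and $\bM$ preserves no further bilinear or quadratic form up to scalars.
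\end{enumerate}
\end{enumerate}
\end{prop}

In (c), the group $\bM$ is self-normalizing and bounded. Indeed, for $p\le3$ there are finitely many conjugacy classes of such subgroups, and for $p\ge5$ maximality shows that $\bM$ is the stabilizer of its Lie algebra.

We call $\bM$ {\em generically free} if $\bM\cap\bM^g=1$ for generic $g\in\bG$. We call it {\em split} if $p$ is odd and $\bM=C_\bG(\th)$, where $\th\in\bA$ is an involution that inverts a maximal torus.

\begin{prop}\label{bgs}
\begin{enumerate}
\item[\rm(i)] {\rm\cite[Theorems 4--9]{BGS}} Let $\bM$ be a maximal subgroup of positive dimension, or the normalizer of a maximal torus. Then $\bM\cap\bM^g$ is infinite for all $g$, or $\bM$ is generically free, or $\bM$ is split, or $p=2$ and $(\bG,\bM^\circ)$ is in Table~\ref{tab}. A maximal subgroup with the properties in {\rm(c4)} is generically free.
\item[\rm(ii)] {\rm\cite[\S2]{BGS}} A reductive subgroup $\bM$ is generically free if $\dim(x^\bG\cap\bM)<\frac12\dim x^\bG$ for all $x\in\bM$ of prime order.
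\item[\rm(iii)] {\rm\cite{Br}} If $\bM$ is proper and reductive, then no double coset $\bM g\bM$ is dense. Hence all the groups $\bM\cap\bM^g$ are infinite when $\dim\bM\ge\frac12\dim\bG$.
\end{enumerate}
\end{prop}

The following lemma is our mixing estimate.

\begin{lem}\label{mix}
Let $\bH,\bH'$ be bounded connected $F$-stable subgroups that generate $\bG$, and let $T$ act transitively on $\O$. If $\Delta,\Delta'\subseteq\O$ are invariant under $H=\bH\cap T$ and $H'=\bH'\cap T$ respectively, then
$$\frac{|\Delta\cap\Delta'|}{|\O|}=\frac{|\Delta|\,|\Delta'|}{|\O|^2}+o(1).$$
\end{lem}
\demo For $m=\dim\bG$, the product map $\pi:(\bH\times\bH')^m\to\bG$ is dominant. Outside a bounded proper closed set $E\subset\bG$, its fibers have the generic dimension. Let $\mu$ be the image under $\pi$ of the uniform measure on $(H\times H')^m$. Then $\mu(E)\ll1/q$, and $\mu(g)\ll1/|T|$ for $g\notin E$.

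Let $\mu_0$ be the restriction of $\mu$ to $T\setminus E$, and let $\rho$ be a nontrivial irreducible unitary representation of $T$. Plancherel's formula gives
$$\dim\rho\cdot\|\rho(\mu_0)\|^2\le|T|\sum_g\mu_0(g)^2\ll1.$$
Hence $\|\rho(\mu)\|\ll q^{-1/2}$. On the functions of mean zero on $\O$, let $P$ and $P'$ be the orthogonal projections onto the $H$-fixed and the $H'$-fixed functions. Then $\mu$ acts as $(PP')^m$, which has norm $\|PP'\|^{2m-1}$. So $\|PP'\|=o(1)$. Apply this to the indicator functions of $\Delta$ and $\Delta'$, with their means subtracted.\qed

Next we exclude graph automorphisms from generic stabilizers. In characteristic zero, the relation between generic stabilizers and weight monoids used below is familiar from the work of Knop and Panyushev.

\begin{lem}\label{graph}
If $\bM=N_\bG(\bM)$ is reductive and generically free, then $N_\bA(\bM)\cap N_\bA(\bM)^g=1$ for generic $g\in\bG$.
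\end{lem}
\demo Otherwise some $\tau\in N_\bA(\bM)\setminus\bG$ satisfies $g^\tau\in\bM g\bM$ for a dense set of $g$. Then $\tau$ acts trivially on $R=K[\bG]^{\bM\times\bM}$. Generic freeness gives ${\rm tr.deg}\,R\le\dim\bG-2\dim\bM$.

Filter $K[\bG]$ by the height of weights. The associated graded algebra is the domain $\bigoplus_\ld H^0(\ld)\otimes H^0(\ld^*)$, where $\ld^*=-w_0\ld$; see \cite{Gr}. Put $A_\ld=H^0(\ld)^\bM$ and $\Lambda=\{\ld: A_\ld\ne0\}$. The monoid $\Lambda$ is $\tau$-stable. Since $-w_0$ is either trivial or equal to $\tau$ on weights, $\Lambda^*=\Lambda$.

The graded algebra has invariant ring $S=\bigoplus_{\ld\in\Lambda}A_\ld\otimes A_{\ld^*}$. By geometric reductivity, each homogeneous element of $S$ has a power that is the leading term of an element of $R$. Hence $\tau$ fixes every $\ld\in\Lambda$, and ${\rm tr.deg}\,S\le{\rm tr.deg}\,R$.

Let $\rho$ be the rank of $\Lambda$. The algebra $\bigoplus A_\ld$ is the ring of invariants of a maximal unipotent subgroup on the affine variety $\bG/\bM$. So it has transcendence degree
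$$a\ge\dim\bG-\dim\bM-\tfrac12(\dim\bG-\ell).$$
The ratios of elements of equal weight form a field of transcendence degree $a-\rho$. The fraction field of $S$ contains one copy of this field from each tensor factor, and also elements of $\rho$ independent weights. Therefore
$${\rm tr.deg}\,S\ge2a-\rho\ge\dim\bG-2\dim\bM+\ell-\rho.$$
Thus $\rho=\ell$, and $\tau$ fixes all weights. This is a contradiction.\qed

We finish with two lemmas on matrices. A {\em frame} of $K^m$ is an ordered basis, taken up to rescaling its vectors. It has a dual frame of covectors. Given $Y\in\GL_m(K)$ and scalars $\z_1,\dots,\z_m$, call a frame {\em adapted} if in this frame $Y=LU$, where $L$ is lower triangular with diagonal $\z_1,\dots,\z_m$, the matrix $U$ is upper unitriangular, and all the entries $L_{i+1,i}$ and $U_{i,i+1}$ are nonzero.

\begin{lem}\label{LU}
Let $m\ge2$ and let $Y$ be nonscalar. Suppose that $\z_1\cdots\z_m=\det Y$ and $\rk(Y-\z_i)\ge2$ for all $i$. Then the adapted frames form a nonempty irreducible variety. Each of the first vector, last vector, first covector and last covector ranges over a dense subset of projective space.
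\end{lem}
\demo The first vector $x$ and the first covector $x'$ must lie on the hypersurface
$$\mathcal H:\ x'(Y-\z_1)x=0$$
in $\mathbb P^{m-1}\times\mathbb P^{m-1}$. It is irreducible and projects onto both factors. Take $(x,x')$ generic in $\mathcal H$. As $Y$ is nonscalar, neither $x$ nor $x'$ is an eigenvector, and we may normalize so that $x'x=1$. The Schur complement $Y'$ of the first entry of $Y$ acts on $\ker x'$, and
\begin{equation}\label{schur}
\rk(Y'-c)=\rk(Y-c+c\,xx')-1\qquad(c\in K).
\end{equation}
A completion of $(x,x')$ is adapted exactly when the remaining frame is adapted for $Y'$ and $\z_2,\dots,\z_m$, the second covector does not kill $Yx$, and $x'Y$ does not kill the second vector. For $m=2$ these conditions hold.

Let $m\ge3$. By induction, a completion exists provided that $Y'$ satisfies the hypotheses of the lemma. If $c$ is an eigenvalue of $Y$, then (\ref{schur}) and genericity give $\rk(Y'-c)=\rk(Y-c)$. Otherwise $\rk(Y'-c)\ge m-2$. So $Y'$ is nonscalar, and the rank conditions can fail only if $m=3$ and, say, $Y-\z_2$ is invertible.

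In that case $Y'-\z_2$ is singular if and only if $x'Y(Y-\z_2)^{-1}x=0$. If this holds on all of $\mathcal H$, then $(Y-\z_1)(Y-\z_2)$ is a multiple of $Y$. The $3\times3$ matrix $Y$ then satisfies a quadratic with constant term $\z_1\z_2$. So it has an eigenvalue $c$ with $\rk(Y-c)=1$ and $\det Y=c\z_1\z_2$. This gives $c=\z_3$, contrary to hypothesis. We have proved existence, and also density for the first vector and covector.

For irreducibility, choose the vectors and covectors of the frame in successive pairs. In an adapted frame, neither member of the $i$th pair ($i<m$) is an eigenvector of the current Schur complement $Y''$. This forces $\rk(Y''-\z_i)\ge2$. So at each step the choices form an open subset of an irreducible hypersurface of fixed dimension. The resulting tower is irreducible, and the adapted frames are open in it. Finally, apply the result to $Y^{-1}$ with the order of the frame reversed, to obtain density for the last vector and covector.\qed

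Let $\cP_d\cong K^{d-1}$ be the space of characteristic polynomials of elements of $\SL_d(K)$.

\begin{lem}\label{fiber}
Let $p$ be odd, let $d\ge2$, and let $Y\in\SL_d(K)$ be nonscalar. For generic $(f,h)\in\cP_d^2$, the matrices $z$ such that $z$ and $z'=Y^{-1}z$ have characteristic polynomials $f$ and $h$ form a nonempty irreducible variety. On it, each left or right eigenvector of $z$ or $z'$ with a given eigenvalue ranges over a dense subset of projective space.
\end{lem}
\demo Ordering the eigenvalues of $z$ gives an irreducible $S_d$-cover of an open subset of $\SL_d$, and so does ordering those of $z'$. Suppose that their fiber product is reducible. Then the two covers have a nontrivial common Galois subcover, and hence the same quadratic subcover. So ${\rm disc}(z)\,{\rm disc}(Y^{-1}z)$ is a square. The ring $K[\SL_d]$ is factorial, its units are constant, and ${\rm disc}$ is not a square in it. Thus the odd part $E$ of the divisor of ${\rm disc}$ is nonempty and $YE=E$. But $E$ is invariant under conjugation, so its stabilizer under left translation is a proper closed normal subgroup, and is central. This is a contradiction, so the fiber product is irreducible.

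Take generic ordered eigenvalues $(\ld_i)$ and $(\mu_i)$, and put $\z_i=\ld_i/\mu_i$. An adapted frame for $Y=LU$ gives $z=L\,{\rm diag}(\mu_i)$ and $z'=U^{-1}{\rm diag}(\mu_i)$. The points of the fiber product that arise in this way are those where the two eigenflags are opposite and the entries next to the diagonal are nonzero. They form a nonempty open set, which is therefore dense in the generic fiber. Now apply Lemma~\ref{LU}, noting that any eigenvalue can be placed first or last.\qed

\section{Proof of Theorem \ref{main}}
By \cite[Theorem 4.22]{BH} we may assume that $\ell\ge2$. Let $M=G_\a$ and $\delta=|\G|/|\O|$, and write $\G(\b)$ for the neighborhood of $\b$. If $\delta>\frac12$, then any two neighborhoods meet. As in \cite{LSh,BG}, we have
\begin{equation}\label{fpr}
1-\delta\le\sum_{\lg x\rg}\fpr(x),\qquad \fpr(x)=\frac{|x^T\cap M|}{|x^T|},
\end{equation}
where $\lg x\rg$ runs over the subgroups of $M$ of prime order and $\fpr(x)$ is the proportion of points fixed by $x$. The cases of Proposition~\ref{max} are distributed over four subsections. Together, Theorems~\ref{t1}, \ref{t2}, \ref{t3} and \ref{t4} prove Theorem~\ref{main}.

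\subsection{$M_0$ is bounded or $M=C_G(\s)$}

\begin{theorem}\label{t1}
In cases {\rm(a)} and {\rm(b)} of Proposition~\ref{max}, either $b(G)>2$ or $\delta=1-o(1)$.
\end{theorem}
\demo In case (a) we have $|M|\ll\log q$, so the sum in (\ref{fpr}) is $O(|M|^2/q)=o(1)$. In case (b), identify $\O$ with $\s^T$, and put $q_1=q^{1/s}$ and $D=\dim\bG$.

Let $s=2$ and $\s'\in\O$. The element $y=\s^{-1}\s'$ of $T$ is inverted by $\s$. So $C_\bG(y)^\circ$ is $\s$-stable and has positive dimension. Its $\s$-fixed points include a nontrivial element of $T$, which fixes both $\s$ and $\s'$. Hence $b(G)>2$.

Let $s\ge3$. First take $x\in M\cap\bA^F$ of prime order, so that $x\in\bA^\s$. Put $k=\dim x^\bG$, and note that $k>\ell$. The fixed points of $x$ lie in $C_\bG(x)\s$, so Lemma~\ref{lang} gives $\fpr(x)\ll q_1^{-(s-1)k}$. The elements with a given $k$ lie in a bounded variety of dimension at most $k+\ell$. Their total contribution to (\ref{fpr}) is therefore
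$$\ll\sum_{k>\ell}q_1^{\ell-(s-2)k}\ll q_1^{-(s-2)}\le q^{-1/3}.$$

Now let $n(t)$ be the number of elements of prime order $t$ in $M\setminus\bA^F$. Only $O(\log q)$ primes $t$ occur. By Lemma~\ref{lang}, these elements contribute $O(n(t)^2q^{-(1-1/t)D})$. The bound $n(t)\le|M|\ll q_1^D\log q$ suffices unless $s=3$ and $t\le3$, since otherwise $2/s-1+1/t\le-1/10$.

If $s=t=3$, the elements are $(a\s)^{\pm1}$ with $a\in\bA^\s$ and $a^3=1$. So $n(3)\ll q_1^{D-1}$, and the contribution is $O(q_1^{-2})$. If $s=3$ and $t=2$, we use the fact that $M$ has $k(M)\ll q_1^\ell\log q$ conjugacy classes. The Frobenius--Schur formula gives $n(2)^2\le k(M)|M|\ll q_1^{D+\ell}\log^2q$. This suffices because $2\ell<D$.\qed

\subsection{$M=N_G(\bM)$, where $\bM$ is not split}
From now on we are in case (c), and we identify $\O$ with the set of $T$-conjugates of $\bM$. The stabilizer in $\bG$ of two points of $\O$ is $F$-stable. If it is infinite, it meets $T$ nontrivially. So a base has finite stabilizer in $\bG$, and Proposition~\ref{bgs}(iii) gives $\dim\bM<\frac12\dim\bG$. In particular, $\bM$ is reductive.

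\begin{theorem}\label{t2}
Suppose that $\bM$ is not split, and that $(\bG,\bM^\circ)$ is not in Table~\ref{tab} if $p=2$. Then $\delta=1-o(1)$.
\end{theorem}

The first lemma also applies when $\bM$ is split.

\begin{lem}\label{field}
Only $o(|\O|)$ points are fixed by some element of prime order in $M\setminus\bA^F$.
\end{lem}
\demo Fix a prime $s$. The endomorphisms $\s$ with $\s^s=F$ that normalize $\bM$ lie in $O(1)$ cosets of $\bM^\circ$. By Lemma~\ref{lang}, there are $O(q^{(1-1/s)\dim\bM})$ of them, and each has $|\s^T|\gg q^{(1-1/s)\dim\bG}$. Their fixed point ratios therefore sum to $O(q^{-(1-1/s)(\dim\bG-2\dim\bM)})=O(q^{-1/2})$. Only $O(\log q)$ primes occur.\qed

\begin{lem}\label{A2T2}
If $(\bG,\bM^\circ)=(D_4,A_2T_2)$, then $\bM$ is generically free.
\end{lem}
\demo Here $\bM=\bM^\circ.2$, and the outer coset contains an element inverting a maximal torus. There are finitely many $\bM$-classes of elements of each prime order. By Proposition~\ref{bgs}(ii), it suffices to show that $2\dim x^\bM<\dim x^\bG$ for all $x\in\bM$ of prime order. Recall that $\dim x^\bG\ge10$.

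If $x\in\bM^\circ$, then $\dim x^\bM\le4$ unless $x$ is regular in $\bM^\circ$, when $\dim x^\bM=6$. In the latter case $x-1$ has rank at least $2$ on each of the six $3$-dimensional summands of $L(\bG)/L(\bM)$, and it is nonzero on $L(\bM)$. So $\dim x^\bG>12$.

If $x\notin\bM^\circ$, then $x$ inverts $T_2$ and induces a graph involution on $A_2$. So $\dim x^\bM=7$, and $x$ inverts a maximal torus. The product map $x^\bG\times x^\bG\to\bG$ is then dominant, with generic fibers of dimension at least $4$. Hence $\dim x^\bG\ge16$.\qed

\noindent{\bf Proof of Theorem~\ref{t2}}\hskip10pt The group $\bM$ is generically free. This follows from Proposition~\ref{bgs}(i) in case (c1), from Lemma~\ref{A2T2} in case (c3), and from Proposition~\ref{bgs}(i) applied to a maximal overgroup in case (c4). By Lemma~\ref{graph} and Proposition~\ref{std}(ii), only $O(|\O|/q)$ points are fixed by some nontrivial element of $M\cap\bA^F$. Lemma~\ref{field} deals with the other elements of prime order.\qed

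\subsection{$\bM$ is split and $|G_0:T|$ is odd}
For the rest of the paper, $p$ is odd and $\bM=C_\bG(\th)$ is split. Thus $\dim\bM=\frac12(\dim\bG-\ell)$. Since $\th$ is the only involution of $\bA$ that centralizes $\bM^\circ$, it is fixed by $F$, and we may identify $\O$ with $\th^T$.

\begin{theorem}\label{t3}
If $|G_0:T|$ is odd, then any two points have $\gg|\O|$ common neighbors in $\Sigma(G)$.
\end{theorem}

\begin{lem}\label{torus}
The involution $\th$ inverts an $F$-stable maximal torus $\bS$ with $|\bS\cap T|$ odd.
\end{lem}
\demo The maximal tori inverted by $\th$ are conjugate under $\bM^\circ$, and every element of the Weyl group of such a torus has a representative in $\bM^\circ$; see \cite[\S\S2, 4]{Ri}. By the Lang--Steinberg theorem in $\bM^\circ$, every $\bG^F$-class of $F$-stable maximal tori contains one inverted by $\th$.

Since $|\bS\cap T|=|\bS^F|/|\bG^F:T|$, we need a torus whose order has the same $2$-part as $|\bG^F:T|$. In each row below, one of the listed orders has this property.
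$$\begin{array}{ll}
A^\e_{n-1}: & (q^n-\e^n)/(q-\e),\quad q^{n-1}-\e^{n-1}\\
B_n,\ C_n,\ E_7\ (n=7): & q^n-1,\quad q^n+1\\
D_n^\e: & q^n-\e,\quad (q^{n-1}-1)(q-\e),\quad (q^{n-1}+1)(q+\e)\\
G_2,\ {}^2G_2: & q^2+q+1,\quad q^2+\sqrt3\,q+1\ \ \hbox{respectively}\\
F_4,\ {}^3D_4: & q^4-q^2+1\\
E_6^\e,\ E_8: & q^6+\e q^3+1,\quad q^8-q^4+1\ \ \hbox{respectively.}
\end{array}$$
In the first row, use the second order if $n$ is even and $(q-\e)_2\le n_2$, and the first otherwise. In the third row, use the first order if $q^n\not\equiv\e\pmod4$, and otherwise the product whose two factors are both $2$ modulo $4$.\qed

\begin{lem}\label{dense}
If $|G_0:T|$ is odd, then $\delta\gg1$.
\end{lem}
\demo Take $\bS$ as in Lemma~\ref{torus}, so that $|\bS\cap G_0|$ is odd. All but $O(q^{\ell-1})$ elements $a\in\bS\cap T$ satisfy $C_\bA(a^2)=\bS$. For these, $\th^a=\th a^2$, so the stabilizer in $\bA$ of $\th$ and $\th^a$ is the $2$-torsion subgroup of $\bS$. It meets $G$ trivially. The same then holds for $\th$ and $\th^{ak}$, for any $k\in M_0$.

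If $\th^{ak}=\th^{a'k'}$ for two such pairs, then $(a^2)^k=(a'^2)^{k'}$. So $k'k^{-1}$ lies in $N_\bM(\bS)$, which has bounded order. The map $(a,k)\mapsto\th^{ak}$ thus has fibers of bounded size, and its image has $\gg q^{\ell+\dim\bM}\asymp|\O|$ points. By Lemma~\ref{field}, all but $o(|\O|)$ of them lie in $\G$.\qed

\noindent{\bf Proof of Theorem~\ref{t3}}\hskip10pt Let $\a\ne\b$. If $\bM_\a^\circ$ and $\bM_\b^\circ$ generate $\bG$, then Lemma~\ref{mix} gives $(\delta^2+o(1))|\O|$ common neighbors, and Lemma~\ref{dense} applies.

Now $\bM^\circ$ is a maximal connected subgroup unless $\bG$ has type $C_n$, which includes $B_2$. In type $C_n$, a point is an unordered pair of complementary Lagrangian subspaces. Here $\bM^\circ$ is the Levi subgroup of type $\GL_n$, and the only connected groups strictly between it and $\bG$ are the stabilizers of the two subspaces. So it remains to consider $\a=\{V^+,V^-\}$ and $\b=\{V^+,W^-\}$.

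These three subspaces are $F$-stable. Hence $\b=\a^u$ for some $u\in T$ in the unipotent radical of the stabilizer of $V^+$. We regard this radical as a vector space. For $\ld\in\mathbb F_q^*$, the element acting as $\ld^{\pm1}$ on $V^\pm$ lies in $M_0$, and these elements conjugate $u$ to all the multiples $cu$ with $c$ a nonzero square.

Let $\phi$ be the indicator function of $\G$, and use the normalized inner product on $\O$. Then $|\G(\a)\cap\G(\b)|/|\O|$ is the average of $\lg\phi,\phi^{cu}\rg$ over the nonzero squares $c$. Decompose $\phi$ under the characters of the group $\mathbb F_qu$. By the Gauss sum bound, each nontrivial character has average $O(q^{-1/2})$ on the squares. The invariant component of $\phi$ has norm at least $\delta$. So the average is at least $\delta^2-O(q^{-1/2})$.\qed

\subsection{$\bM$ is split and $|G_0:T|$ is even}
Here $\bG$ has type $A_{2m-1}$, $B_n$, $C_n$, $D_n$ or $E_7$. The last two types are excluded by Table~\ref{tab}.

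\begin{theorem}\label{t4}
If $\bG$ has type $A$, $B$ or $C$, the index $|G_0:T|$ is even and $b(G)=2$, then any two points have a common neighbor in $\Sigma(G)$.
\end{theorem}

In these types $\bG^F/T$ is cyclic, so $G$ contains every involution of $\bG^F$. Hence the stabilizer of a base in $\bG$ is finite and contains no $F$-fixed involution.

Let $\mathfrak g$ be $\mathfrak{gl}_n$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n+1}$, as appropriate. Let $\mathfrak k$ and $\mathfrak p$ be the eigenspaces of $\th$ on $\mathfrak g$ for $1$ and $-1$, so that $\dim\mathfrak p-\dim\mathfrak k=n$. The following count goes back to Kostant and Rallis \cite{KR}.

\begin{lem}\label{cyclic}
If $Y\in\mathfrak p$ has finite centralizer in $\bM$, then $\dim C_{\mathfrak g}(Y)=n$.
\end{lem}
\demo The Cayley transform shows that $C_{\mathfrak k}(Y)=0$. The maps ${\rm ad}\,Y:\mathfrak k\to\mathfrak p$ and ${\rm ad}\,Y:\mathfrak p\to\mathfrak k$ are adjoint up to sign for the trace form, so they have equal rank. Hence $\dim C_{\mathfrak p}(Y)=n$.\qed

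\subsubsection{$T=\PSL(n,q)$ or $\PSU(n,q)$, where $n=2m\ge4$}
Put $\e=1$ in the linear case and $\e=-1$ in the unitary case. The points of $\bG/\bM$ are the nondegenerate symmetric forms $C$ on $V=K^n$ up to scalars, with $g$ acting by $C\mapsto g^{\sf T}Cg$. On group elements and on forms, $F$ raises all matrix entries to the $q$th power, followed by the inverse transpose if $\e=-1$. Thus $F(A^{-1}C)=F(A)^{-1}F(C)$, and $F$ acts on scalars by $\ld\mapsto\ld^{\e q}$. It acts on flags through their stabilizers.

We represent the points of $\O$ by the $F$-fixed forms in one orbit of $\SL_n(K)^F$. These all have the same determinant. The totally isotropic $m$-spaces of a form, its {\em Lagrangians}, fall into two irreducible families. An $F$-fixed form has {\em plus type} if $F$ preserves both families.

Write $n=de$, where $d$ is odd and $e$ is a power of $2$. For $f\in\cP_d$, we say that $(A,C)$ has {\em type} $f$ if $A^{-1}C$ is cyclic with characteristic polynomial $f^e$.

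\begin{lem}\label{Abase}
The forms representing $\O$ have plus type. Moreover, there is a set $\cP^*$ of $\gg q^{d-1}$ squarefree $F$-fixed polynomials in $\cP_d$ with the following property. If $A$ represents a point of $\O$, the form $C$ is $F$-fixed and $(A,C)$ has type $f\in\cP^*$, then $C$ represents a neighbor of $A$ in $\Sigma(G)$.
\end{lem}
\demo Let $\{A,B\}$ be a base and put $Y=A^{-1}B$. By Lemma~\ref{cyclic}, $Y$ is cyclic. A map acting by a sign on each generalized eigenspace of $Y$ preserves $A$ and $B$. No such map can give an $F$-fixed involution of $\bG$. Hence $F$ permutes the eigenvalues in a single cycle, and this cycle has odd length, since otherwise we could alternate the signs along it. All Jordan blocks of $Y$ therefore have the same even size. The sum of their lower halves is an $F$-stable Lagrangian, so $A$ has plus type.

Now let $C$ be $F$-fixed, with $(A,C)$ of squarefree type $f$. The same construction shows that $C$ has plus type. By the Lang--Steinberg theorem, $C=g^{\sf T}Ag$ for some $g\in\GL_n(K)^F$. Since $\det C=\det A$, we have $\det g=\pm1$. After multiplying $g$ by an $F$-fixed reflection of $A$ if necessary, we get $\det g=1$. Thus $C$ represents a point of $\O$.

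Suppose that $d=1$. The pairs of type $x-1$ form one $\bG$-orbit with trivial stabilizer. Indeed, $V$ is free of rank one over the local ring $K[A^{-1}C]$, in which every unit has exactly two square roots. So the $F$-fixed points $C$ with $(A,C)$ of this type form one $\bM^F$-orbit. By the first paragraph, this orbit contains $B$. A similarity with multiplier $\ld$ has squared determinant $\ld^n$, so the elements of $\bM^F$ have order at most $2$ modulo $T$. Hence $\bM^F\le G$, and we may take $\cP^*=\{x-1\}$.

Suppose that $d\ge3$. There are $\gg q^{d-1}$ squarefree $f\in\cP_d^F$ whose roots form a single $F$-cycle. Let $(A,C)$ have such a type, and let $x\in G$ have prime order $s$ and fix both points. Then $x$ sends $Y=A^{-1}C$ to a scalar multiple of itself. So the set $R$ of roots of $f$ satisfies $R^{\pm k}=\kappa R$ with $\kappa^d=1$. Here $k=1$ if $x\in\bA^F$, and otherwise we may take $k=q^{1/s}$.

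For $k=q^{1/s}$, this relation has $O(q^{(d-1)/s})$ solutions $f$. For $k=1$, it defines a proper subvariety of $\cP_d$, unless the sign is $+$ and $\kappa=1$. In that last case $x\in\bG^F$ is represented by a polynomial in $Y$ with scalar square. So $x$ is a sign change on the generalized eigenspaces, and it is trivial because $d$ is odd. Discarding $o(q^{d-1})$ polynomials therefore leaves a suitable set $\cP^*$.\qed

\begin{lem}\label{Aflag}
Let $A$ and $B$ represent distinct points of $\O$. Then $V$ has a basis $v_1,\dots,v_m,v'_m,\dots,v'_1$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $E=\lg v_1,\dots,v_m\rg$ is Lagrangian for $A$, and $E'=\lg v'_1,\dots,v'_m\rg$ is Lagrangian for $B$.
\item[\rm(ii)] $A_0=(A(v_i,v'_j))$ is lower triangular with nonzero subdiagonal entries, and $B_0=(B(v_i,v'_j))$ is upper triangular with nonzero superdiagonal entries. Also $A(v'_m,v'_m)\ne0$ and $B(v_m,v_m)\ne0$.
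\item[\rm(iii)] The ratios $\z_i=B(v_i,v'_i)/A(v_i,v'_i)$ are all $1$ or all $-1$ if $d=1$. If $d>1$, then $\z_{jd+1}\cdots\z_{jd+d}=1$ for $0\le j<m/d$.
\item[\rm(iv)] The complete flags $\cF$ and $\cF'$ defined by this basis and by its reverse are $F$-stable.
\end{enumerate}
\end{lem}
\demo Fix a family of Lagrangians for each form, and take a generic pair $(E,E')$. Each family covers the corresponding quadric, so $B|_E\ne0$ and $A|_{E'}\ne0$.

We claim that $E\cap E'=0$. Write $E'=R\oplus U_0$, where $R$ is the radical of $A|_{E'}$ and $U_0\ne0$. There is an $A$-orthogonal decomposition $V=(R\oplus R')\perp U_0\perp U_1$ with $R'$ totally isotropic and $\dim U_1=\dim U_0$. The sum of $R'$ and the graph of an anti-isometry $U_1\to U_0$ is a Lagrangian complementary to $E'$. Composing with a reflection of $U_0$ gives one in the other family. This proves the claim.

For any bases of $E$ and $E'$, the matrix $Y=A_0^{-1}B_0$ represents a well-defined operator on $E'$. From $\det A=\det B$ we get $\det Y=\pm1$. The ratio
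$$\det A_0/\det(v_1,\dots,v_m,v'_1,\dots,v'_m)$$
depends only on $E$, and it changes sign when $E$ is moved by a reflection of $A$. The corresponding ratio for $B_0$ depends only on $E'$. So we may choose the families so that $\det Y=1$. Moreover $Y$ is generically nonscalar. Otherwise $(B-cA)(E,E')=0$ for a fixed $c$ and all $E,E'$, which gives $B=cA$. Both families are $F$-stable, so we may fix an $F$-stable pair $(E,E')$ with all these properties.

If $d>1$, choose $F$-fixed scalars $\z_i$ as in (iii) that are not eigenvalues of $Y$. If $d=1$, take all $\z_i=1$ unless $\rk(Y-1)=1$. In that case $Y$ is a transvection, and we take all $\z_i=-1$, noting that $m$ is even. Now Lemma~\ref{LU} applies. An adapted frame $(v'_i)$ of $E'$, with $Y=LU$, determines a frame $(v_i)$ of $E$ by $A_0=L^{-1}$, and then $B_0=U$. The last covector is $B(v_m,\cdot)$. So the last two conditions in (ii) hold generically. Thus the frames satisfying (i)--(iii), with the chosen $E$, $E'$ and $\z_i$, form a nonempty irreducible variety.

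These frames have an intrinsic description. The flags $\cF\ni E$ and $\cF'\ni E'$ are opposite, and are self-dual for $A$ and $B$ respectively. There is a unique form $C_*$ for which both flags are self-dual and $A^{-1}C_*$ is unipotent. The eigenvalues of $B^{-1}C_*$ along $\cF'$ are $\z_1^{-1},\dots,\z_m^{-1},\z_m^{-1},\dots,\z_1^{-1}$. Finally, all simple root coordinates of $A^{-1}C_*$ and $B^{-1}C_*$ are nonzero, relative to the torus fixing both flags. This description is invariant under $F$. So the variety has an $F$-fixed point, which gives (iv).\qed

\noindent{\bf Proof of Theorem~\ref{t4} in type $A$}\hskip10pt Take $A$, $B$ and a basis as in Lemma~\ref{Aflag}. If $d=1$, the form $C_*$ is $F$-fixed, and both $A^{-1}C_*$ and $\z_1B^{-1}C_*$ are regular unipotent. By Lemma~\ref{Abase}, $C_*$ is a common neighbor.

Let $d>1$ and $k=m/d$. Divide $A_0$ and $B_0$ into $d\times d$ blocks $A_{ij}$ and $B_{ij}$. Each $Y_i=A_{ii}^{-1}B_{ii}$ is a nonscalar element of $\SL_d(K)$. Since $|\cP^*|\gg q^{d-1}$, we can choose $f,h\in\cP^*$ so that Lemma~\ref{fiber} applies to every $Y_i$.

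Let $\cZ$ be the set of forms $C$ that vanish on $E$ and on $E'$ and have $(C(v_i,v'_j))={\rm diag}(C_1,\dots,C_k)$, where $A_{ii}^{-1}C_i$ and $B_{ii}^{-1}C_i$ have characteristic polynomials $f$ and $h$. By Lemma~\ref{fiber}, $\cZ$ is irreducible. It is also $F$-stable. Indeed, it consists of the forms $C$ for which the subflags of $\cF$ and $\cF'$ with steps of dimension $d$ are self-dual, and $A^{-1}C$ and $B^{-1}C$ have characteristic polynomials $f$ and $h$ on the respective quotients.

Let $\ld$ be a root of $f$. With suitably ordered rows and columns, $C-\ld A$ is block triangular. Its diagonal blocks are the matrices $C_i-\ld A_{ii}$ and their transposes, each of corank one. Let $x_i$ and $x'_i$ be left and right null vectors of $C_i-\ld A_{ii}$. Looking at the first nonzero block of a null vector, we see that $C-\ld A$ has corank one provided that
$$x_{i+1}^{\sf T}A_{i+1,i}\,x'_i\ne0\quad(1\le i<k)\qquad{\rm and}\qquad A(x'_k,x'_k)\ne0.$$
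By Lemma~\ref{Aflag}(ii), each $A_{i+1,i}$ is nonzero, and $A$ is nonzero on the last block of $E'$. So by Lemma~\ref{fiber} these conditions hold generically on $\cZ$. The same argument applies to $B$ and the roots of $h$.

Hence there is an $F$-fixed $C\in\cZ$ such that $(A,C)$ has type $f$ and $(B,C)$ has type $h$. By Lemma~\ref{Abase}, it is a common neighbor.\qed

\subsubsection{$T=\PSp(2n,q)$, $n\ge2$, or $T=\O(2n+1,q)$, $n\ge3$}
Now $\bG^F\le G$. Let $V$ be the natural module, with form $(\,,)$. A point of $\bG/\bM$ is given by an involution $t\in\GL(V)$ with eigenspaces $V^+$ and $V^-$. In the symplectic case these are Lagrangian, and $t$ is determined up to sign. In the orthogonal case they are perpendicular, of dimensions $n+1$ and $n$.

Let $\cZ(t)$ be the variety of complete self-dual $t$-stable flags on whose successive quotients $t$ acts with alternating signs. It has two components, each a flag variety of $\bM^\circ$. Regular unipotent elements were used to produce bases for the algebraic groups in \cite{BGS}. We first show that they account for all bases here.

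\begin{lem}\label{Cbase}
Let $t$ be a point of $\O$. Its neighbors in $\Sigma(G)$ are exactly the $F$-fixed points $t'$ of $\bG/\bM$ such that $\pm tt'$ is regular unipotent. Moreover, $F$ preserves both components of $\cZ(t)$.
\end{lem}
\demo Let $\{t,t'\}$ be a base. As the points are $T$-conjugate, $y=tt'$ is an $F$-fixed isometry, and it is inverted by $t$. Consider maps acting by signs on the generalized eigenspaces of $y$, with equal signs for $\ld$ and $\ld^{-1}$. As in Lemma~\ref{Abase}, they show that $F$ permutes the sets $\{\ld,\ld^{-1}\}$ of eigenvalues in one cycle of odd length.

In the orthogonal case $1$ is an eigenvalue, so $y$ is unipotent. In the symplectic case, suppose that $\pm1$ are not eigenvalues. Then the eigenvalues form a disjoint union $\Lambda\cup\Lambda^{-1}$, where $\Lambda$ is an $F^2$-orbit. The map acting as $1$ on the generalized eigenspaces for $\Lambda$ and as $-1$ on the others is a similarity that anticommutes with $t$ and $t'$. It gives an $F$-fixed involution in the stabilizer, which is impossible. So after a change of sign, $y$ is unipotent.

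The nilpotent element $\nu=(y-1)(y+1)^{-1}$ lies in $\mathfrak p$. By Lemma~\ref{cyclic}, it is a single Jordan block. The flag $(\ker\nu^i)$ is an $F$-fixed point of $\cZ(t)$, so $F$ preserves both components.

For any pair with $tt'$ regular unipotent, choose a cyclic vector $w$ for $\nu$ with $tw=w$. In the symplectic case we may first need to change the signs of both $t$ and $t'$. The numbers $(w,\nu^iw)$ vanish unless $i\equiv\dim V-1\pmod2$. Multiplying $w$ by a polynomial in $\nu^2$, we can make them all $0$ except the last, which is $1$. This determines $w$ up to sign. So these pairs form one $\bG$-orbit with trivial stabilizer, and the $F$-fixed ones form one $\bG^F$-orbit. That orbit contains a base, and $\bG^F\le G$.\qed

Let $\cF_1\in\cZ(t_1)$ and $\cF_2\in\cZ(t_2)$ be opposite flags. They decompose $V$ into lines. Let $t_3$ act on these lines with the signs that $t_1$ induces on $\cF_1$. Then $t_3$ is a point of $\bG/\bM$, and $t_1t_3$ and $\pm t_2t_3$ are unipotent. We call $(\cF_1,\cF_2)$ {\em good} if both unipotent elements are regular, that is, if all their simple root coordinates are nonzero. This is an open condition.

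\begin{lem}\label{Cflag}
For any two distinct points $t_1,t_2$ of $\bG/\bM$, there is a good pair of flags.
\end{lem}
\demo Let $V_i^\pm$ be the eigenspaces of $t_i$. We use induction on $n$, through the following step.

Choose isotropic eigenvectors $v$ of $t_1$ and $v'$ of $t_2$ with $(v,v')\ne0$, and put $W=\lg v,v'\rg^\perp$. Then $t_1$ acts on $v^\perp/\lg v\rg\cong W$, and $t_2$ acts on $v'^\perp/\lg v'\rg\cong W$. Call the eigenspaces $W_i^\pm$. The images in $W$ of $x\in v^\perp$ and $x'\in v'^\perp$ have inner product
\begin{equation}\label{wedge}
\frac{(v,v')(x,x')-(v,x')(x,v')}{(v,v')}=\frac{(v\wedge x,\,v'\wedge x')}{(v,v')}.
\end{equation}
Suppose that we have a good pair in $W$ whose first lines have the signs opposite to those of $v$ and $v'$. Let these lines be the images of eigenvectors $x$ of $t_1$ and $x'$ of $t_2$. Adjoining $v$ and $v'$ gives a pair of opposite flags in $V$. The two new simple root coordinates are nonzero multiples of $(x,v')$ and $(v,x')$. Since goodness is open, $x$ and $x'$ can be taken generic.

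\medskip
(1) {\it The symplectic case.} At most one eigenspace of $t_1$ equals an eigenspace of $t_2$. So after changing signs we may assume that
\begin{equation}\label{adm}
V_1^+\ne V_2^+,\qquad V_1^-\ne V_2^-,\qquad V_1^+\ne V_2^-.
\end{equation}
Under (\ref{adm}) we prove, for all $n\ge1$, that there is a good pair starting with some $v\in V_1^+$ and $v'\in V_2^-$. For $n=1$ this is immediate.

Let $n\ge2$ and take $v,v'$ generic. Then $(v,v')\ne0$. Also $v'\notin V_1^-+\lg v\rg$, so a generic $x\in V_1^-\cap v^\perp$ has $(x,v')\ne0$. Symmetrically, $(v,x')\ne0$. It remains to check (\ref{adm}) for the negatives of the involutions induced on $W$. That is, we need the three pairings $(W_1^-,W_2^-)$, $(W_1^+,W_2^+)$ and $(W_1^-,W_2^+)$ to be nonzero. Each is an open condition on $(v,v')$.

For the first pairing, (\ref{wedge}) shows that we need a plane $\lg v,x\rg$, with $v\in V_1^+$, $x\in V_1^-$ and $(v,x)=0$, that meets $V_2^-$ trivially. These planes form an irreducible family of dimension $2n-3$, and generically $v,x\notin V_2^-$. Suppose that a generic plane meets $V_2^-$, say in $l=v+x$. Then $V_2^-$ is not $t_1$-stable, so $(l,t_1l)=0$ defines a proper quadric in $\mathbb P(V_2^-)$. The point $\lg l\rg$ lies on this quadric and determines the plane. But the quadric has dimension $n-2<2n-3$, a contradiction. The second pairing is symmetric to the first.

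For the third pairing, let $D_i\subset\Lambda^2V$ be spanned by the $v\wedge x$ with $v\in V_i^+$, $x\in V_i^-$ and $(v,x)=0$. Then $\dim D_i=n^2-1$ and $\dim D_2^\perp=n^2-n+1$. If the pairing always vanishes, then $D_1\subseteq D_2^\perp$, so $n=2$ and $D_1=D_2^\perp$. The invariant bivector $\omega$ is perpendicular to both $D_i$. It would then lie in $D_1$ and be isotropic, which is false for $n=2$ and $p$ odd.

\medskip
(2) {\it The orthogonal case.} The case $n=2$ follows from (1), since $B_2=C_2$ and goodness is a property of the corresponding Borel subgroups.

Let $n\ge3$, and take generic isotropic vectors $v\in V_1^+$ and $v'\in V_2^+$. Then $(v,v')\ne0$, because $\dim V_i^+>\frac12\dim V$. Also $v'\notin V_1^+$, and the isotropic vectors of $V_1^-$ form an irreducible spanning set. So $(x,v')\ne0$ generically, and likewise $(v,x')\ne0$.

To apply induction to the negatives of the induced involutions, we need them to be distinct, that is, $(W_1^-,W_2^+)\ne0$. If this fails for all $v,v'$, then (\ref{wedge}) shows that $\Lambda^2V_2^+$ is perpendicular to $V_1^+\wedge V_1^-$. Then $\mathfrak{so}(V_2^+)$ commutes with $t_1$, so $t_1$ is scalar on $V_2^+$. Comparing dimensions gives $t_1=t_2$, a contradiction.\qed

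\noindent{\bf Proof of Theorem~\ref{t4} in types $B$ and $C$}\hskip10pt Let $t_1,t_2$ be distinct points of $\O$. By Lemma~\ref{Cflag}, the good pairs are dense in some component of $\cZ(t_1)\times\cZ(t_2)$. By Lemma~\ref{Cbase}, this component is $F$-stable, so it contains an $F$-fixed good pair. The corresponding point $t_3$ is $F$-fixed. By Lemma~\ref{Cbase} again, it is adjacent to both $t_1$ and $t_2$.\qed

\begin{thebibliography}{99}\small
\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, {\em The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge Univ. Press, 2013.
\bibitem{Br} J. Brundan, Double coset density in reductive algebraic groups, {\em J. Algebra} 177 (1995), 755--767.
\bibitem{BG} T.C. Burness and M. Giudici, On the Saxl graph of a permutation group, {\em Math. Proc. Cambridge Philos. Soc.} 168 (2020), 219--248.
\bibitem{BGS} T.C. Burness, R.M. Guralnick and J. Saxl, On base sizes for algebraic groups, {\em J. Eur. Math. Soc.} 19 (2017), 2269--2341.
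\bibitem{BH} T.C. Burness and H.Y. Huang, On the Saxl graphs of primitive groups with soluble stabilisers, {\em Algebr. Comb.} 5 (2022), 1053--1087.
\bibitem{CD} H. Chen and S. Du, On the Burness--Giudici conjecture, arXiv:2008.04233.
\bibitem{CD2} H. Chen and S. Du, The Burness--Giudici conjecture on primitive groups with socle ${\rm Ree}(q)$ and ${\rm Sz}(q)$, arXiv:2512.22461.
\bibitem{CDL} H. Chen, S. Du and W. Li, The Burness--Giudici conjecture on primitive groups with socle $\PSU(3,q)$, arXiv:2512.22459; see also arXiv:2512.22456.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, {\em The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{Gow} W.T. Gowers, Quasirandom groups, {\em Combin. Probab. Comput.} 17 (2008), 363--387.
\bibitem{Gr} F.D. Grosshans, Contractions of the actions of reductive algebraic groups in arbitrary characteristic, {\em Invent. Math.} 107 (1992), 127--133.
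\bibitem{Ha} S. Harper, Shintani descent, simple groups and spread, arXiv:2008.02558.
\bibitem{Kl} P.B. Kleidman, The maximal subgroups of the finite $8$-dimensional orthogonal groups $P\O_8^+(q)$ and of their automorphism groups, {\em J. Algebra} 110 (1987), 173--242.
\bibitem{KL} P.B. Kleidman and M.W. Liebeck, {\em The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.
\bibitem{KR} B. Kostant and S. Rallis, Orbits and representations associated with symmetric spaces, {\em Amer. J. Math.} 93 (1971), 753--809.
\bibitem{LaS} V. Landazuri and G.M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, {\em J. Algebra} 32 (1974), 418--443.
\bibitem{LW} S. Lang and A. Weil, Number of points of varieties in finite fields, {\em Amer. J. Math.} 76 (1954), 819--827.
\bibitem{LP} M.J. Larsen and R. Pink, Finite subgroups of algebraic groups, {\em J. Amer. Math. Soc.} 24 (2011), 1105--1158.
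\bibitem{Lev} A. Lev, Products of cyclic similarity classes in the groups $\GL_n(F)$, {\em Linear Algebra Appl.} 202 (1994), 235--266.
\bibitem{LSS} M.W. Liebeck, J. Saxl and G.M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, {\em Proc. London Math. Soc.} 65 (1992), 297--325.
\bibitem{LS1} M.W. Liebeck and G.M. Seitz, On the subgroup structure of classical groups, {\em Invent. Math.} 134 (1998), 427--453.
\bibitem{LS2} M.W. Liebeck and G.M. Seitz, On the subgroup structure of exceptional groups of Lie type, {\em Trans. Amer. Math. Soc.} 350 (1998), 3409--3482.
\bibitem{LS3} M.W. Liebeck and G.M. Seitz, The maximal subgroups of positive dimension in exceptional algebraic groups, {\em Mem. Amer. Math. Soc.} 169 (2004), no. 802.
\bibitem{LSh} M.W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, {\em J. Amer. Math. Soc.} 12 (1999), 497--520.
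\bibitem{Ri} R.W. Richardson, Orbits, invariants, and representations associated to involutions of reductive groups, {\em Invent. Math.} 66 (1982), 287--312.
\bibitem{RT} A. Rizzoli and A.R. Thomas, Common neighbour conjectures for Saxl graphs fail at every base size, arXiv:2609.01367.
\bibitem{So} A.R. Sourour, A factorization theorem for matrices, {\em Linear Multilinear Algebra} 19 (1986), 141--147.
\end{thebibliography}
\end{document}
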